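\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\ii}{\mathrm i}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\cY}{\mathcal Y}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\title[Critical metrics without gap assumptions]
{Critical metrics and local extrema of Laplacian eigenvalue functionals without gap assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the critical metrics of the $k$-th Laplacian eigenvalue on a closed manifold, at fixed volume or in a conformal class, with no assumption on the spectrum. The gap condition under which El Soufi and Ilias proved their criterion is necessary for criticality in their sense, and superfluous for criticality in the sense of Clarke. In the latter sense we characterize the critical metrics of every $C^1$ function of finitely many eigenvalues. The main tool is that multiple eigenvalues can be split in any prescribed way at second order, even when Arnold's transversality fails. We also show that $\lambda_k$ has no local minimizer, and that it has no local maximizer among all metrics of fixed volume in dimension at least three.
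\end{abstract}

\maketitle

\section{Introduction}

Since the work of Nadirashvili \cite{N}, extremal problems for the eigenvalues of the Laplacian have been tied to minimal submanifolds of spheres. At an extremal metric the eigenvalue is multiple, so the exact form of this correspondence depends on the ways in which a multiple eigenvalue can split. We begin by recalling what is known.

Throughout, $M$ is a closed connected manifold of dimension $n\ge2$. For a smooth metric $g$ on $M$, let
$$0=\lambda_0(g)<\lambda_1(g)\le\lambda_2(g)\le\cdots$$
be the eigenvalues of $\Delta_g$, and let $E_k(g)$ be the eigenspace of $\lambda_k(g)$. We write $\cR(g)$ for the set of metrics with the same volume as $g$, and $C(g)$ for the subset of those conformal to $g$. Local extrema refer to the $C^\infty$ topology.

El Soufi and Ilias \cite{EI} call $g$ \emph{critical} for $\lambda_k$ on $\cR(g)$, or on $C(g)$, if the left and right derivatives of $\lambda_k$ along any analytic deformation of $g$ in that set have a nonpositive product. They proved \cite[Theorems 3.1 and 4.1]{EI} that criticality on $\cR(g)$ implies
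\begin{equation}\label{min}
\textstyle\sum_j du_j\otimes du_j=g\quad\text{for some finite family }u_j\in E_k(g),
\end{equation}
that criticality on $C(g)$ implies
\begin{equation}\label{harm}
\textstyle\sum_j u_j^2=1\quad\text{for some finite family }u_j\in E_k(g),
\end{equation}
and that both converses hold under the assumption
\begin{equation}\label{gap}
\lambda_{k-1}(g)<\lambda_k(g)\quad\text{or}\quad\lambda_k(g)<\lambda_{k+1}(g).
\end{equation}
In \eqref{min} the sum $\sum u_j^2$ is constant and the $u_j$ define a minimal immersion into a sphere \cite{T}. In \eqref{harm} they define a harmonic map. See \cite{KM} for a formulation in terms of $n$-harmonic maps.

Petrides and Tewodrose \cite{PT} introduced a second notion of criticality, based on Clarke's subdifferential, which applies to any functional $F(\lambda_1,\dots,\lambda_N)$. They showed that this subdifferential is contained in an explicit convex set, which gives a necessary condition. They obtained converses in the presence of a spectral gap, or for a suitably chosen $F$. Vinokurov \cite{V} has since extended such inclusions to eigenvalues at the edge of the essential spectrum.

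For symmetric matrices the Clarke subdifferential of each eigenvalue is known exactly \cite{HL}. The difficulty with Laplacians is that first variations of the metric need not produce all symmetric endomorphisms of $E_k(g)$. When they do, the eigenvalue is called \emph{stable}, or is said to satisfy the strong Arnold hypothesis. Colin de Verdi\`ere \cite{CV} found unstable eigenvalues, Besson \cite{Be} characterized them, and Greilhuber and Kepplinger \cite{GK} proved that they occur only on a set of metrics of infinite codimension. This does not rule them out at critical metrics, which are themselves exceptional.

We are thus led to two questions:
\begin{itemize}
\item[(a)] \emph{Which metrics are critical, when nothing is assumed about the spectrum?}
\item[(b)] \emph{How can a multiple eigenvalue move under small deformations, and which critical metrics can be local extrema?}
\end{itemize}

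Question (a) is answered completely in Section 4.
\begin{itemize}
\item \emph{Criticality in the sense of El Soufi and Ilias} (Theorem \ref{thEI}). The metric $g$ is critical for $\lambda_k$ on $\cR(g)$ if and only if \eqref{min} and \eqref{gap} both hold. It is critical on $C(g)$ if and only if \eqref{harm} and \eqref{gap} both hold.
\item \emph{Criticality in the sense of Clarke} (Theorem \ref{thClarke}). The necessary condition of Petrides and Tewodrose is sufficient, for every metric and every $C^1$ function $F$. In particular, Clarke criticality for $\lambda_k$ is equivalent to \eqref{min} alone, or to \eqref{harm} alone in a conformal class.
\end{itemize}

The first statement has a short proof. The second rests on our answer to Question (b).
\begin{itemize}
\item \emph{Splitting} (Theorem \ref{thsplit} and Corollary \ref{corsplit}). At every metric, finitely many eigenvalues can be split simultaneously, in any prescribed way, by a conformal deformation. Every positive eigenvalue can be made stable, with the same multiplicity, by an arbitrarily small conformal change.
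\item \emph{Local extrema} (Section 5). The functional $\lambda_k$ has no local minimizer on $C(g)$. If $n\ge3$, it has no local maximizer on $\cR(g)$. A local maximizer on $C(g)$ satisfies $\lambda_{k-1}<\lambda_k=\lambda_{k+1}=\lambda_{k+2}$.
\end{itemize}

Local minimizers were excluded in \cite{EI} when $\lambda_{k-1}<\lambda_k$. Global maximizers on $\cR(g)$ are excluded for $n\ge3$ by the theorem of Colbois and Dodziuk \cite{CD}. For maximizers on $C(g)$, the equality $\lambda_k=\lambda_{k+1}$ is in \cite{EI}, and $\lambda_{k-1}<\lambda_k$ follows from \cite{CE} when the maximum is global. Multiplicity two was excluded for $\lambda_1$ on flat tori by Karpukhin for $n=2$ (see \cite[Theorem 1.1]{Na}) and by Narita \cite{Na} for all $n$.

Our method is to show that the second variation has infinite index in each direction missed by the first variation (Section 2). The passage from a large index to local surjectivity is an idea from control theory, due to Agrachev and Sarychev \cite{AS}. The high-frequency behaviour of a Hessian was used by Okikiolu \cite{O} to exclude extrema of determinants, and unique continuation is also an essential ingredient in \cite{GK}.

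The last section concerns ratios of eigenvalues. We show that all their local minimizers are global, and that the round projective plane is a local maximizer of $\lambda_6/\lambda_5$. This example sets a limit to the splitting theorem: the mean values of different clusters cannot always be prescribed as well.

\section{Second derivatives of eigenvalues under metric deformations}

We fix $g$ and write $\Delta$, $\lambda_i$, $E_i$ for the objects attached to it. Integrals are taken against $v_g$. We denote the pointwise product by $(\,,)$ and the $L^2$ product, Hermitian on complex functions, by $\langle\,,\rangle$. Let $R_i$ be the compact operator equal to $(\Delta-\lambda_i)^{-1}$ on $E_i^\perp$ and to $0$ on $E_i$. Put $\theta=\frac{n-2}{n}$.

Let $X$ be the space of smooth pairs $p=(\psi,H)$, where $\psi$ is a function of mean zero and $H$ is a field of trace-free symmetric endomorphisms of $T^*M$. Let $X_c$ be the subspace $H=0$, whose elements we denote simply by $\psi$. For $\psi>-1$, define a metric $g_p$ by
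$$|\eta|^2_{g_p}=(1+\psi)^{-2/n}(e^H\eta,\eta),\qquad \eta\in T^*M.$$
This parametrizes $\cR(g)$, and $X_c$ corresponds to $C(g)$. The Dirichlet form and the $L^2$ product of $g_p$ are
$$a_p(u,v)=\int(1+\psi)^\theta(e^Hdu,dv),\qquad m_p(u,v)=\int(1+\psi)uv .$$
We have $(1+t\psi)^\theta e^{tH}=1+tA_1+t^2A_2+O(t^3)$, with
$$A_1=\theta\psi+H,\qquad A_2=-\tfrac\theta n\psi^2+\theta\psi H+\tfrac12H^2 .$$
Set $W_pu=\delta(A_1du)-\psi\Delta u$, where $\delta$ is the adjoint of $d$. In particular,
\begin{equation}\label{Wpsi}
W_\psi u=-\theta(d\psi,du)-\tfrac2n\psi\Delta u .
\end{equation}

Let $E$ be a sum of finitely many eigenspaces with positive eigenvalues. An \emph{adapted basis} is an orthonormal basis $(u_i)$ of $E$, indexed by the $i$ with $E_i\subset E$, such that $\Delta u_i=\lambda_iu_i$. Let $\cS$ be the space of symmetric endomorphisms of $E$ that preserve each eigenspace, with the product $\langle A,B\rangle=\tr AB$. Let $\cS_0$ consist of those with zero trace on each eigenspace. Thus $\cS_0^\perp$ consists of those which are scalar on each eigenspace.

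The following lemma is standard perturbation theory; compare \cite{EI,GK,Na}.

\begin{lemma}\label{lemPhi}
There is an analytic map $\Phi$ into $\cS$, defined near $0$ in the $C^0$ completion of $X$, such that the eigenvalues of $\Phi(p)$ on $E_k\subset E$ are the numbers $\lambda_i(g_p)$ with $\lambda_i=\lambda_k$. Write
$$\Phi(p)=\Delta|_E+\Phi_1(p)+\Phi_2(p)+O(\|p\|_\infty^3),$$
with $\Phi_1$ linear and $\Phi_2$ quadratic. Then, for $p\in X$ and $u\in E_k$,
\begin{equation}\label{first}
\langle\Phi_1(p)u,u\rangle=\langle W_pu,u\rangle=\int\big[\psi(\theta|du|^2-\lambda_ku^2)+(Hdu,du)\big].
\end{equation}
If $\Phi_1(p)=0$, then also
\begin{equation}\label{second}
\langle\Phi_2(p)u,u\rangle=\int(A_2du,du)-\langle R_kW_pu,W_pu\rangle .
\end{equation}
\end{lemma}

\begin{proof}
We define $\Phi$ on each $E_k$ separately. The identity $(a_p+m_p)(T_pu,f)=m_p(u,f)$ defines a compact operator $T_p$ on $H^1(M)$, analytic in $p$, with eigenvalues $(1+\lambda_i(g_p))^{-1}$. Its Riesz projection $\Pi_p$ for a small circle around $(1+\lambda_k)^{-1}$ is analytic in $p$ \cite{Ka}. Define $G_p$ on $E_k$ by $\langle G_pu,v\rangle=m_p(\Pi_pu,\Pi_pv)$. Then $J_p=\Pi_pG_p^{-1/2}$ is an isometry of $E_k$ onto $(\im\Pi_p,m_p)$. Put $\langle\Phi(p)u,v\rangle=a_p(J_pu,J_pv)$. This operator has the stated eigenvalues, and
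\begin{equation}\label{eig}
(a_p-\lambda_km_p)(J_pu,f)=m_p\big(J_p(\Phi(p)-\lambda_k)u,f\big),\qquad f\in H^1(M).
\end{equation}
Replace $p$ by $tp$ and write $J_{tp}u=u+t\dot u+O(t^2)$. The terms of order $t$ give $(\Delta-\lambda_k)\dot u+W_pu=\Phi_1(p)u$, whence \eqref{first}. If $\Phi_1(p)=0$, they give $W_pu\perp E_k$ and $\dot u+R_kW_pu\in E_k$. The terms of order $t^2$, with $f=u$, then read
$$\langle W_pu,\dot u\rangle+\int(A_2du,du)=\langle\Phi_2(p)u,u\rangle,$$
which is \eqref{second}.
\end{proof}

Since $|du|^2=\lambda_ku^2-\frac12\Delta u^2$, formula \eqref{first} gives
\begin{equation}\label{firstc}
\langle\Phi_1(\psi)u,u\rangle=-\int\big(\tfrac2n\lambda_k\psi+\tfrac\theta2\Delta\psi\big)u^2 .
\end{equation}

Any $B\in\cS$ satisfies $Bu_i=\beta_iu_i$ in some adapted basis. We call $B$ a \emph{conformal multiplier} if $B\perp\Phi_1(X_c)$, and a \emph{multiplier} if $B\perp\Phi_1(X)$. By \eqref{first}, $B$ is a conformal multiplier if and only if
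\begin{equation}\label{mult1}
\textstyle\sum_i\beta_i\big(\lambda_iu_i^2-\frac{n-2}{n}|du_i|^2\big)\quad\text{is constant}.
\end{equation}
It is a multiplier if and only if, in addition,
\begin{equation}\label{mult2}
T_B:=\textstyle\sum_i\beta_i\,du_i\otimes du_i=\alpha g\quad\text{for some function }\alpha .
\end{equation}
We associate with $B$ the moments $\mu_j(B)=\sum_i\beta_i\lambda_i^j$ and the quadratic form
$$\cH_B(p)=\sum_i\beta_i\Big(\int(A_2du_i,du_i)-\langle R_iW_pu_i,W_pu_i\rangle\Big),$$
which equals $\langle B,\Phi_2(p)\rangle$ on $\ker\Phi_1$. Put
$$j_0=2\ \text{ if }n=2,\qquad j_0=1\ \text{ if }n\ge3 .$$
Let $\epsilon(B)=\pm1$ be the sign of the first nonzero term of $(\mu_j(B))_{j\ge j_0}$. We set $\epsilon(B)=0$ if all these terms vanish, as they do for $B\in\cS_0$. A quadratic form has \emph{infinite index} if it takes a negative value on every subspace of finite codimension.

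\begin{theorem}\label{thindex}
Let $B\in\cS$ be nonzero.
\begin{enumerate}
\item[i)] If $B$ is a conformal multiplier and $\epsilon(B)\ge0$, then $\cH_B$ has infinite index on $X_c$, and hence on $X$.
\item[ii)] If $n\ge3$, $B$ is a multiplier and $\mu_1(B)<0$, then $\cH_B$ has infinite index on $X$.
\end{enumerate}
\end{theorem}

The proof uses two lemmas. For a differential operator $L$ of order at most $j$, let $\sigma_j(L)$ be its symbol of order $j$. It is a homogeneous polynomial in $\eta\in T_x^*M$, normalized by $\sigma_1(-\ii\partial/\partial x^l)=\eta_l$.

\begin{lemma}\label{lemjet}
Let $(u_i)$ be a finite orthonormal family of real eigenfunctions, possibly including a constant, and let $\gamma_i$ be real numbers, not all zero. There are an even integer $r\ge0$ and real linear forms $\ell_x$ on the homogeneous polynomials of degree $r$ on $T_x^*M$, smooth in $x$ and not all zero, with the following property. If $L$ and $L'$ have orders at most $j$ and $l$, then
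$$\sum_i\gamma_i\,Lu_i(x)\,\overline{L'u_i(x)}=
\begin{cases}0&\text{if }j+l<r,\\ \ell_x\big(\sigma_j(L)\overline{\sigma_l(L')}\big)&\text{if }j+l=r,\end{cases}$$
where $\ell_x$ is extended complex linearly. In particular,
\begin{equation}\label{mom}
\sum_i\gamma_i\lambda_i^j=0\quad(0\le j<r/2),\qquad \sum_i\gamma_i\lambda_i^{r/2}=\int\ell_x(|\eta|^r).
\end{equation}
\end{lemma}

\begin{proof}
Let $K(x,y)=\sum\gamma_iu_i(x)u_i(y)$. Suppose that $K$ vanishes to infinite order on the diagonal. Applying polynomials in $\Delta_y$, we find that, for all $\lambda$ and $x$, the function $\sum_{\lambda_i=\lambda}\gamma_iu_i(x)u_i$ vanishes to infinite order at $x$. A solution of $\Delta f=\lambda f$ with a zero of infinite order vanishes identically, by Aronszajn's theorem \cite{Ar}. Hence $\gamma_iu_i(x)=0$ for all $i$ and $x$, which is impossible.

Let $r$ be the least order of a derivative of $K$ that is nonzero somewhere on the diagonal. In local coordinates, Taylor's formula gives
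$$K(x,y)=\sum_{|\omega|=r}k_\omega(x,y)\,(x-y)^\omega/\omega!\,.$$
So $\partial_x^\omega\partial_y^{\omega'}K=(-1)^{|\omega'|}k_{\omega+\omega'}$ on the diagonal whenever $|\omega|+|\omega'|=r$. Since $K$ is symmetric, $r$ is even. With $D=-\ii\partial$ we obtain
$$\sum_i\gamma_iD^\omega u_i(x)\,\overline{D^{\omega'}u_i(x)}=(-1)^{r/2}k_{\omega+\omega'}(x,x).$$
The forms $\ell_x(\eta^\omega)=(-1)^{r/2}k_\omega(x,x)$ therefore have the stated property, which also shows that they are independent of the coordinates. For \eqref{mom}, take $L=\Delta^j$ and $L'=1$, and integrate.
\end{proof}

\begin{lemma}\label{lemwkb}
Let $\phi$ be a smooth real function with $|d\phi|=1$ on an open set $U$, and put $s=(d\phi,\eta)$. For $j=0,1,2$, let $L_j$ have order at most $j$ and coefficients compactly supported in $U$. Put $L_j=0$ for $j>2$ and
$$L(\tau)=e^{\ii\tau\phi}\textstyle\sum_j\tau^{-j}L_j,\qquad w=\sum_j\sigma_j(L_j).$$
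There are operators $P_j$ of order at most $j$, with $\sum_j\sigma_j(P_j)=w/(1+2s)$ as formal series in $\eta$, such that, for all $k,r\ge0$ and $u\in E_k$,
$$\langle R_kL(\tau)u,L(\tau)u\rangle=\sum_{j+l\le r}\tau^{-j-l-2}\langle P_ju,L_lu\rangle+O(\tau^{-r-3})$$
as $\tau\to\infty$. If $L_0=0$, then $P_0=0$ and $P_1=L_1$.
\end{lemma}

\begin{proof}
This is a WKB construction, arranged so that $P_j$ does not depend on $k$. On $U$ we have $\Delta(e^{\ii\tau\phi}f)=e^{\ii\tau\phi}(\tau^2+\tau Z+\Delta)f$, where $Zf=-2\ii(d\phi,df)+\ii f\Delta\phi$, so that $\sigma_1(Z)=2s$. Starting from $P_{-1}=P_{-2}=0$, define
$$P_j=L_j-ZP_{j-1}-[\Delta,P_{j-2}].$$
By induction $P_j$ has order at most $j$, and the commutator has order at most $j-1$. Thus $\sigma_j(P_j)=\sigma_j(L_j)-2s\,\sigma_{j-1}(P_{j-1})$, as required.

Let $f=e^{\ii\tau\phi}\sum_{j\le r+2}\tau^{-j-2}P_ju$. Since $(\Delta-\lambda_k)P_ju=[\Delta,P_j]u$, the recursion gives $(\Delta-\lambda_k)f=L(\tau)u+O(\tau^{-r-3})$ in $L^2$. The projection of $f$ on $E_k$ is $O(\tau^{-\infty})$ by integration by parts, because $d\phi\neq0$. Hence $R_kL(\tau)u=f+O(\tau^{-r-3})$. Now take the product with $L(\tau)u$.
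\end{proof}

The two lemmas together give
\begin{equation}\label{limit}
\tau^{r+2}\sum_i\gamma_i\langle R_iL(\tau)u_i,L(\tau)u_i\rangle\longrightarrow\int\ell_x\Big(\Big[\frac{|w|^2}{1+2s}\Big]_r\Big),
\end{equation}
where $[\,\cdot\,]_r$ is the part of degree $r$ of the Taylor series at $\eta=0$.

\begin{proof}[Proof of Theorem \ref{thindex}]
The formula for $\cH_B$ makes sense without the condition $\int\psi=0$, which has codimension one. Extend $\cH_B$ to complex pairs as a Hermitian form, so that $\cH_B(p+\ii p')=\cH_B(p)+\cH_B(p')$. It suffices to find a nonempty open set $U$, an exponent $\nu$, and complex pairs $p_\tau(a)$, linear in $a\in C_c^\infty(U,\mathbb C)$ and with $H=0$ in case (i), such that
\begin{equation}\label{goal}
\tau^\nu\cH_B(p_\tau(a))\longrightarrow-\int\rho|a|^2,\qquad\text{with }\rho>0\text{ on }U.
\end{equation}
Indeed, Hermitian forms that converge pointwise on a finite-dimensional space converge uniformly on its unit sphere. So $\cH_B$ is then negative definite on complex subspaces of arbitrarily large dimension. One of them meets the complexification of any given subspace of finite codimension in a nonzero vector, and $\cH_B$ is negative on the real or the imaginary part of that vector.

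\smallskip
i) We take $\psi=ae^{\ii\tau\phi}$, with $\phi$ as in Lemma \ref{lemwkb}. Then
\begin{equation}\label{Hpsi}
\cH_B(\psi)=-\frac\theta n\int|\psi|^2\tr T_B-\sum_i\beta_i\langle R_iW_\psi u_i,W_\psi u_i\rangle .
\end{equation}
We claim that
\begin{equation}\label{claim}
\tau^\nu\cH_B(\psi)\to-\int|a|^2\ell_x(\kappa_{d\phi}),\qquad
\kappa_\xi(\eta)=\sum_{j=0}^{r/2}c_j(\xi,\eta)^{2j}|\eta|^{r-2j}.
\end{equation}
Here $\nu$, $r$, $c_j$ and $\ell_x$ are independent of $a$ and $\phi$, the integer $r$ is even, $c_j\ge0$ and $c_{r/2}>0$. The $\ell_x$ are linear forms on homogeneous polynomials of degree $r$, not all zero, with $\int\ell_x(|\eta|^r)\ge0$. There are three cases.

\emph{Case 1: $n=2$.} Here $\theta=0$ and $W_\psi u_i=-\lambda_i\psi u_i$. Apply \eqref{limit} with $\gamma_i=\beta_i\lambda_i^2$, $L_0=a$ and $L_1=L_2=0$. This gives \eqref{claim} with $\nu=r+2$ and $\kappa_{d\phi}=(2s)^r$. By \eqref{mom}, $\mu_j(B)=0$ for $2\le j<2+r/2$. Since $\epsilon(B)\ge0$, we get $\int\ell_x(|\eta|^r)=\mu_{2+r/2}(B)\ge0$.

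For $n\ge3$, formula \eqref{Wpsi} reads $W_\psi=\tau^2L(\tau)$, with
$$L_0=0,\qquad L_1u=-\ii\theta a(d\phi,du),\qquad L_2u=-\theta(da,du)-\tfrac2na\Delta u .$$
Thus $w=a(\theta s-\frac2n|\eta|^2)$.

\emph{Case 2: $n\ge3$ and $T_B\not\equiv0$.} Lemma \ref{lemwkb} with $r=2$ shows that $\langle R_iW_\psi u_i,W_\psi u_i\rangle\to\|L_1u_i\|^2$. Hence \eqref{claim} holds with $\nu=0$, $r=2$,
$$\ell_x(f)=\textstyle\sum_i\beta_if(du_i(x)),\qquad\kappa_{d\phi}=\theta^2s^2+\frac\theta n|\eta|^2 .$$
The $\ell_x$ are not all zero because $T_B\not\equiv0$, and $\int\ell_x(|\eta|^2)=\mu_1(B)\ge0$.

\emph{Case 3: $n\ge3$ and $T_B\equiv0$.} The first term of \eqref{Hpsi} vanishes. Let $b=\sum\beta_iu_i^2$. Then $\Delta b=2\sum\beta_i\lambda_iu_i^2$ is constant by \eqref{mult1}, so $b$ is constant. Apply Lemma \ref{lemjet} with $\gamma_i=\beta_i$, after adjoining the constant eigenfunction $u_0$ with $\gamma_0=-b\vol(g)$. Since $\sum\gamma_iu_i^2=0$, we have $r\neq0$. If $r$ were $2$, we would have $\ell_x((\xi,\eta)^2)=T_B(\xi,\xi)=0$ for all $\xi$, and all the $\ell_x$ would vanish. So $r\ge4$. As $W_\psi u_0=0$, formula \eqref{limit} gives \eqref{claim} with $\nu=r-2$ and
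$$\kappa_{d\phi}=\Big[\frac{(\theta s-\frac2n|\eta|^2)^2}{1+2s}\Big]_r=(2s)^{r-4}\big(2\theta s^2+\tfrac2n|\eta|^2\big)^2 .$$
By \eqref{mom}, $\mu_j(B)=0$ for $1\le j<r/2$. Hence $\int\ell_x(|\eta|^r)=\mu_{r/2}(B)\ge0$, and the claim is proved.

Consider the function $\rho(x,\xi)=\ell_x(\kappa_\xi)$ on the unit cotangent bundle. The average of $\kappa_\xi$ over unit $\xi$ is a fixed positive multiple of $|\eta|^r$, so $\rho$ has nonnegative integral. Moreover $\rho\not\equiv0$. To see this, choose $x$ with $\ell_x\ne0$ and write $\ell_x(f)=\sum_lt_lf(\eta_l)$, with finitely many unit covectors $\eta_l$ and real $t_l$. Then $\sum_lt_l\eta_l^{\otimes r}\neq0$, and therefore
$$\sum_lt_l\,\rho(x,\eta_l)=\sum_{j=0}^{r/2}c_j\Big|\sum_lt_l\,\eta_l^{\otimes2j}\Big|^2>0 .$$
It follows that $\rho(x_0,\xi_0)>0$ at some point. Let $\phi$ be the distance to $\exp_{x_0}(-\varepsilon\xi_0^\sharp)$, with $\varepsilon>0$ small. Near $x_0$ it is smooth, with $|d\phi|=1$ and $d\phi(x_0)=\xi_0$. So \eqref{claim} gives \eqref{goal} on a neighbourhood of $x_0$.

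\smallskip
ii) We have $T_B=\alpha g$ and $n\int\alpha=\mu_1(B)<0$. Choose a small open set $U$ on which $\alpha<0$, with a function $\phi$ and $1$-forms $e_1,e_2$ such that $d\phi,e_1,e_2$ are orthonormal. Put
$$H_0=e_1\otimes e_1-e_2\otimes e_2,\qquad p=(0,\,ae^{\ii\tau\phi}H_0).$$
Since $H_0d\phi=0$, we have $W_pu_i=e^{\ii\tau\phi}\delta(aH_0du_i)$, which tends weakly to $0$ in $L^2$. As $R_i$ is compact,
$$\cH_B(p)\longrightarrow\frac12\int|a|^2\sum_i\beta_i|H_0du_i|^2=\int\alpha|a|^2 .$$
This is \eqref{goal}.
\end{proof}

\section{Splitting of multiple eigenvalues}

We keep the notation of Section 2. The component of $\Phi(p)$ in $\cS_0$ records how each eigenvalue splits and along which eigenvectors. It can be prescribed arbitrarily.

\begin{theorem}\label{thsplit}
Let $g$ be any metric on $M$, and let $C\in\cS_0^\perp$.
\begin{enumerate}
\item[i)] There is an analytic map $p(t,S)$, defined near the origin of $\R\times\cS_0$, with values in a finite-dimensional subspace of $X_c$ and with $p(0,S)=0$, such that $\Phi(p(t,S))-\Phi(0)$ is $O(t^2)$ and its orthogonal projection on $\cS_0$ is exactly $t^2S$.
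\item[ii)] If $n\ge3$ and $\mu_1(C)\ne0$, the same holds with $X$ in place of $X_c$ and $\cS_0\oplus\R C$ in place of $\cS_0$.
\item[iii)] If $\epsilon(C)=1$, there are $c>0$ and an analytic curve $p(t)$ in a finite-dimensional subspace of $X_c$, with $p(0)=0$, such that $\Phi(p(t))-\Phi(0)$ is $O(t^2)$, lies in $\cS_0^\perp$, and satisfies
$$\langle C,\Phi(p(t))-\Phi(0)\rangle\le-ct^2 .$$
\end{enumerate}
\end{theorem}

One cannot replace $t^2S$ by $tS$ in (i) when $\cS_0$ contains a nonzero conformal multiplier. This already happens for $E_1$ on the square torus, where $\cos^2x+\sin^2x-\cos^2y-\sin^2y=0$.

We need a form of the second-order open mapping theorem of Agrachev and Sarychev (\cite{AS}; see also \cite[Chapter 20]{ASa}). The proof below uses B\'ar\'any's argument for the colourful Carath\'eodory theorem \cite{Ba}.

\begin{lemma}\label{lemopen}
Let $\mathcal X$ be a real vector space and $\mathcal Z$ a finite-dimensional Euclidean space. Let $\Psi=\Psi_1+\Psi_2+\cdots$ be a map into $\mathcal Z$, defined and analytic near $0$ in each finite-dimensional subspace of $\mathcal X$, with $\Psi_1$ linear and $\Psi_2$ quadratic. Let $K$ be a subspace of $\ker\Psi_1$. Assume that $\langle B,\Psi_2\rangle$ has infinite index on $K$ for every nonzero $B\perp\im\Psi_1$.

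Then there is an analytic map $p(t,z)$, defined near the origin of $\R\times\mathcal Z$ and with values in a finite-dimensional subspace, such that
$$p(0,z)=0,\qquad\partial_tp(0,z)\in K,\qquad\Psi(p(t,z))=t^2z .$$
\end{lemma}

\begin{proof}
Let $Y=(\im\Psi_1)^\perp$ and $m=\dim Y$, and let $q:K\to Y$ be the projection of $\Psi_2$. Call two vectors $q$-orthogonal if the polar form of $q$ vanishes on them. The vectors $q$-orthogonal to a finite set form a subspace of finite codimension.

We first show that $q(K')=Y$ for every $K'\subset K$ of finite codimension. We may assume $m\ge1$. By the hypothesis and the compactness of the unit sphere of $Y$, there is a finite set $\Sigma_1\subset K'$ such that every nonzero $B\in Y$ satisfies $\langle B,q(x)\rangle>0$ for some $x\in\Sigma_1$. Repeating this in $q$-orthogonal complements, we get mutually $q$-orthogonal sets $\Sigma_1,\dots,\Sigma_m\subset K'$ with the same property.

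Given $y\in Y$, let $y'$ be a nearest point to $y$ in the closed set
$$\Big\{\textstyle\sum_jt_jq(x_j):\ t_j\ge0,\ x_j\in\Sigma_j\Big\}.$$
Suppose that $B=y-y'\neq0$. By minimality, each $q(x_j)$ with $t_j>0$ lies in the hyperplane $B^\perp$. By Carath\'eodory's theorem for cones, we may then assume that some $t_j$ is $0$. Choose $x\in\Sigma_j$ with $\langle B,q(x)\rangle>0$. For small $\varepsilon>0$, the point $y'+\varepsilon q(x)$ belongs to the set and is closer to $y$, a contradiction. Hence $y=y'=q(\sum\sqrt{t_j}\,x_j)$.

Let $(e_j)$ be a basis of $Y$. We can now choose, one after another, mutually $q$-orthogonal vectors $x_j^\pm\in K$ with $q(x_j^\pm)=\pm e_j$. For $y\in\R^m$ put $x(y)=\sum_j((1+y_j)x_j^++x_j^-)$, so that
$$q(x(y))=\textstyle\sum_j(2y_j+y_j^2)e_j .$$
Let $V$ be a subspace that $\Psi_1$ maps isomorphically onto $\im\Psi_1$. For $v\in V$, the map
$$G(t,v,y)=t^{-2}\,\Psi\big(tx(y)+t^2v\big)$$
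extends analytically to $t=0$, with $G(0,v,y)=\Psi_1(v)+\Psi_2(x(y))$. Since $q(x(0))=0$, we have $G(0,v_0,0)=0$ for some $v_0\in V$. At this point the differential in $(v,y)$ is block triangular and invertible. The implicit function theorem solves $G(t,v,y)=z$ for $(v,y)$, and we take $p=tx(y)+t^2v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thsplit}]
For (i), apply Lemma \ref{lemopen} with $\mathcal X=X_c$, $\mathcal Z=\cS_0$, $K=\mathcal X\cap\ker\Phi_1$ and $\Psi=\pi(\Phi-\Phi(0))$, where $\pi$ is the orthogonal projection on $\mathcal Z$. A nonzero $B\in\mathcal Z$ orthogonal to $\im\Psi_1$ is a conformal multiplier with $\epsilon(B)=0$. As $K$ has finite codimension, Theorem \ref{thindex}(i) gives the hypothesis of the lemma. The estimate $O(t^2)$ follows from $\partial_tp(0,S)\in\ker\Phi_1$.

For (ii), do the same with $\mathcal X=X$ and $\mathcal Z=\cS_0\oplus\R C$. A nonzero multiplier $B\in\mathcal Z$ either lies in $\cS_0$ or has $\mu_1(B)\ne0$. In each case one part of Theorem \ref{thindex} applies.

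For (iii), let $\mathcal N$ be an infinite-dimensional real Hilbert space. Take $\mathcal X=X_c\oplus\mathcal N$, $K=(X_c\cap\ker\Phi_1)\oplus\mathcal N$, $\mathcal Z=\cS_0\oplus\R C$ and
$$\Psi(p,y)=\pi(\Phi(p)-\Phi(0))+|y|^2C .$$
Let $B=B_0+bC$, with $B_0\in\cS_0$, be a nonzero conformal multiplier. If $b\ge0$, then $\epsilon(B)\ge0$ and Theorem \ref{thindex}(i) applies. If $b<0$, then $\langle B,\Psi_2\rangle$ is negative definite on $\mathcal N$. So the lemma applies. With $z=-\varepsilon C$ and $\varepsilon>0$ small, it gives
$$\pi(\Phi(p(t))-\Phi(0))=-(\varepsilon t^2+|y(t)|^2)\,C .\qedhere$$
\end{proof}

\begin{corollary}\label{corsplit}
Let $g$ be any metric, $k\ge1$ and $E=E_k$. There is an analytic family of metrics $g_{t,A}$ conformal to $g$, defined near the origin of $\R\times\cS$, with $g_{0,A}=g$, such that the eigenvalues of $g_{t,A}$ near $\lambda_k$ are exactly those of $\lambda_k+t^2A$. For $t\neq0$, the number $\lambda_k$ is a stable eigenvalue of $g_{t,0}$ of multiplicity $\dim E_k$.

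If $n\ge3$, the same holds with metrics in $\cR(g)$ instead of conformal metrics.
\end{corollary}

\begin{proof}
Theorem \ref{thsplit}(i) gives $\Phi(p(t,S))=\lambda_k+t^2(S+c(t,S))$, with $c$ scalar and analytic. Dividing the metric by $1+t^2\sigma$ replaces this operator by $\lambda_k+t^2A$, where
$$A=(1+t^2\sigma)(S+c(t,S))+\lambda_k\sigma .$$
At $t=0$, $S=0$, $\sigma=-c(0,0)/\lambda_k$, we have $A=0$, and the differential of $A$ in $(S,\sigma)$ is invertible. Solving for $(S,\sigma)$ gives $g_{t,A}$. For the family in $\cR(g)$, use Theorem \ref{thsplit}(ii) with $C=\mathrm{Id}$.

Finally, differentiate \eqref{eig} along $A\mapsto g_{t,A}$ at $A=0$, where $\Phi$ is scalar. The first variation operator on the eigenspace of $g_{t,0}$ is then conjugate to $t^2A$ by a fixed isometry. So every symmetric endomorphism occurs if $t\ne0$.
\end{proof}

By Brouwer's theorem, any continuous map uniformly close to $A\mapsto\lambda_k+t^2A$ on a small ball still takes the value $\lambda_k\mathrm{Id}$. In the terminology of \cite{CV}, \emph{every positive eigenvalue of every metric satisfies the weak Arnold hypothesis}.

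\section{Characterization of critical metrics}

\begin{definition}[\cite{EI}]
A metric $g$ is critical for $\lambda_k$ on $\cR(g)$ (resp. $C(g)$) if every analytic deformation $g_t$ of $g$ in that set satisfies
$$\frac{d}{dt}\lambda_k(g_t)\Big|_{t=0^-}\cdot\frac{d}{dt}\lambda_k(g_t)\Big|_{t=0^+}\le0 .$$
\end{definition}

\begin{proposition}\label{propgap}
If $\lambda_{k-1}(g)=\lambda_k(g)=\lambda_{k+1}(g)$, then there is an analytic deformation of $g$ in $C(g)$ along which both one-sided derivatives of $\lambda_k$ are positive.
\end{proposition}

\begin{proof}
Take $E=E_k$ and $m=\dim E_k$, and fix $x\in M$. Let $\chi\ge0$ be a smooth function of integral $1$ supported near $x$, and put $f=1-\vol(g)\chi$. The operator $\frac2n\lambda_k+\frac\theta2\Delta$ is a bijection of $X_c$. So \eqref{firstc} provides $\psi\in X_c$ with
$$\langle\Phi_1(\psi)u,u\rangle=\int fu^2,\qquad u\in E_k .$$
As the support of $\chi$ shrinks, this form tends to $\|u\|^2-\vol(g)u(x)^2$. We may therefore assume that it is positive definite on $\{u\in E_k:u(x)=0\}$. The eigenvalues $\zeta_1\le\dots\le\zeta_m$ of $\Phi_1(\psi)$ then satisfy $\zeta_2>0$.

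By assumption, $\lambda_k(g_{t\psi})$ is the $j$-th eigenvalue of $\lambda_k+t\Phi_1(\psi)+O(t^2)$, with $2\le j\le m-1$. Its right derivative is $\zeta_j>0$ and its left derivative is $\zeta_{m+1-j}>0$.
\end{proof}

Together with the results of \cite{EI} stated in the introduction, this proves the following theorem.

\begin{theorem}\label{thEI}
Let $g$ be a metric on $M$ and let $k\ge1$.
\begin{enumerate}
\item[i)] $g$ is critical for $\lambda_k$ on $\cR(g)$ if and only if $\lambda_{k-1}(g)<\lambda_{k+1}(g)$ and \eqref{min} holds.
\item[ii)] $g$ is critical for $\lambda_k$ on $C(g)$ if and only if $\lambda_{k-1}(g)<\lambda_{k+1}(g)$ and \eqref{harm} holds.
\end{enumerate}
\end{theorem}

For example, the round $2$-sphere is critical for $\lambda_k$ exactly when $k$ or $k+1$ is a perfect square.

We turn to the second notion of criticality. Let $F$ be a $C^1$ function near $(\lambda_1,\dots,\lambda_N)$, and put
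$$\cF(p)=F(\lambda_1(g_p),\dots,\lambda_N(g_p)),\qquad w_i=\partial_iF(\lambda_1,\dots,\lambda_N).$$
Adding variables if necessary, we assume that $\lambda_N<\lambda_{N+1}$, and we take $E=E_1+\dots+E_N$. We complete $X$ and $X_c$ in a $C^l$ norm. The choice of $l\ge0$ plays no role.

\begin{definition}[cf. \cite{PT}]
The metric $g$ is Clarke critical for $\cF$ on $\cR(g)$ (resp. $C(g)$) if
$$\cF^\circ(h):=\limsup_{p\to0,\ t\downarrow0}\frac{\cF(p+th)-\cF(p)}{t}\ge0$$
for all $h$, where $p$ and $h$ range over the completion of $X$ (resp. $X_c$).
\end{definition}

This says that $0$ belongs to the Clarke subdifferential, whose support function is $\cF^\circ$. The next proposition computes it. The inequality $\le$ corresponds to the inclusion proved in \cite{PT}.

\begin{proposition}\label{propClarke}
On both $\cR(g)$ and $C(g)$, one has
$$\cF^\circ(h)=\max\sum_iw_i\langle\Phi_1(h)u_i,u_i\rangle,$$
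where the maximum is over all adapted bases.
\end{proposition}

\begin{proof}
By Rellich's theorem \cite[Chapter II]{Ka}, each block of the analytic symmetric family $t\mapsto\Phi(p+th)$ has an analytic orthonormal eigenbasis. Hence $\cF(p+th)$ is piecewise $C^1$. Except at finitely many points, its derivative is
\begin{equation}\label{der}
\sum_i\partial_iF\cdot\langle(D\Phi(p+th)h)u_i,u_i\rangle,
\end{equation}
where $\partial_iF$ is evaluated at the eigenvalues of $g_{p+th}$, and $(u_i)$ is an adapted basis of corresponding eigenvectors of $\Phi(p+th)$. Since $F$ and $\Phi$ are $C^1$, integration gives the inequality $\le$.

Conversely, fix an adapted basis $(u_i)$. Choose a small $S\in\cS_0$ that is diagonal in this basis, with strictly increasing entries on each eigenspace. Let $p=p(\varepsilon,S)\in X_c$ be given by Theorem \ref{thsplit}(i). For small $\varepsilon\ne0$, the eigenvalues of $\Phi(p)$ are simple and $\Phi(p)u_i=\lambda_i(g_p)u_i$. So the derivative of $\cF$ at $p$ in the direction $h$ is given by \eqref{der} at $t=0$, with this same basis. Letting $\varepsilon\to0$ gives the inequality $\ge$.
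\end{proof}

Let $\mathrm{Mix}(w)$ be the convex hull of the vectors $(w_{\sigma(i)})_{i\le N}$, where $\sigma$ ranges over the permutations such that $\lambda_{\sigma(i)}=\lambda_i$ for all $i$.

\begin{theorem}\label{thClarke}
Let $g$ be any metric and let $F$ be any $C^1$ function.
\begin{enumerate}
\item[i)] $g$ is Clarke critical for $\cF$ on $C(g)$ if and only if \eqref{mult1} holds for some adapted basis and some $\beta\in\mathrm{Mix}(w)$.
\item[ii)] $g$ is Clarke critical for $\cF$ on $\cR(g)$ if and only if \eqref{mult1} and \eqref{mult2} both hold for some adapted basis and some $\beta\in\mathrm{Mix}(w)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\mathcal O$ be the convex hull of the operators $B\in\cS$ that satisfy $Bu_i=w_iu_i$ in some adapted basis. It is compact. By Proposition \ref{propClarke}, criticality means that $\max_{B\in\mathcal O}\langle B,A\rangle\ge0$ for all $A$ in $\Phi_1(X_c)$, resp. $\Phi_1(X)$. By separation, this holds exactly when $\mathcal O$ contains a conformal multiplier, resp. a multiplier.

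It remains to identify $\mathcal O$, as in the mixing lemma of \cite{PT}. In any adapted basis, the diagonal of an element of $\mathcal O$ is obtained from $w$ by a block diagonal doubly stochastic matrix. It therefore lies in $\mathrm{Mix}(w)$, by Birkhoff's theorem. Conversely, an operator that is diagonal in an adapted basis, with diagonal in $\mathrm{Mix}(w)$, belongs to $\mathcal O$.
\end{proof}

\begin{corollary}
For every $k\ge1$, the metric $g$ is Clarke critical for $\lambda_k$ on $\cR(g)$ if and only if \eqref{min} holds, and on $C(g)$ if and only if \eqref{harm} holds.
\end{corollary}

\begin{proof}
Here $\mathcal O$ is the set of nonnegative operators of trace $1$ on $E_k$. Its positive multiples are the nonzero finite sums $\sum u_j\otimes u_j$ with $u_j\in E_k$. Put $b=\sum\beta_iu_i^2$. Condition \eqref{mult1} says that $\frac2n\lambda_kb+\frac\theta2\Delta b$ is constant, that is, $b$ is constant. In that case $\tr T_B=\lambda_kb$, so \eqref{mult2} says that $T_B$ is a positive constant multiple of $g$. Conversely, \eqref{min} implies that $\sum u_j^2$ is constant \cite{T}.
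\end{proof}

\section{Local extrema of the eigenvalue functionals}

We keep $F$, $w$ and $E$ as in Section 4, regard $\cF$ as a function of the metric, and put $\mu_j=\sum_iw_i\lambda_i^j$.

\begin{theorem}\label{thext}
Let $g$ be any metric on $M$.
\begin{enumerate}
\item[i)] Assume that $(\mu_j)_{j\ge j_0}$ has a nonzero term and that the first such term is positive. Then there are $c>0$ and an analytic deformation $g_t$ of $g$ in $C(g)$ with $\cF(g_t)\le\cF(g)-ct^2$.
\item[ii)] Assume that $n\ge3$ and $\mu_1\neq0$. Then there are analytic deformations $g_t^\pm$ of $g$ in $\cR(g)$ with $\cF(g_t^\pm)=\cF(g)\pm t^2+o(t^2)$.
\end{enumerate}
These deformations preserve the multiplicities of $\lambda_1,\dots,\lambda_N$.
\end{theorem}

\begin{proof}
Let $C\in\cS_0^\perp$ act on each eigenspace as the average of the corresponding $w_i$. Then $\mu_j(C)=\mu_j$. If $\Phi(p(t))-\Phi(0)$ lies in $\cS_0^\perp$ and is $O(t^2)$, the multiplicities are preserved and
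$$\cF(g_{p(t)})-\cF(g)=\langle C,\Phi(p(t))-\Phi(0)\rangle+o(t^2).$$
Now (i) follows from Theorem \ref{thsplit}(iii). For (ii), use Theorem \ref{thsplit}(ii) with $S=\pm\varepsilon C$ and rescale $t$.
\end{proof}

\begin{corollary}
For any $k\ge1$, no metric $g$ is a local minimizer of $\lambda_k$ on $C(g)$. If $n\ge3$, no metric $g$ is a local maximizer of $\lambda_k$ on $\cR(g)$. The same holds for $F(\lambda_1,\dots,\lambda_N)$ whenever the partial derivatives of $F$ are nonnegative and do not vanish simultaneously.
\end{corollary}

The only local extrema left for $\lambda_k$ are maximizers on surfaces or in a conformal class. They satisfy the following restriction.

\begin{proposition}
If $g$ is a local maximizer of $\lambda_k$ on $C(g)$, then
$$\lambda_{k-1}(g)<\lambda_k(g)=\lambda_{k+1}(g)=\lambda_{k+2}(g).$$
\end{proposition}

\begin{proof}
The equality $\lambda_k=\lambda_{k+1}$ is \cite[Proposition 4.2]{EI}. Since $g$ is critical, Theorem \ref{thEI} gives $\lambda_{k-1}<\lambda_k$ and \eqref{harm}. It remains to exclude $\dim E_k=2$. Suppose that this is the case, and put $E=E_k$ and $\lambda=\lambda_k$.

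Diagonalizing $\sum u_j\otimes u_j$, we find $u,v\in E_k$ with $u^2+v^2=1$. Locally $z=u+\ii v=e^{\ii\omega}$, and $\Delta z=\lambda z$ gives $|d\omega|^2=\lambda$ and $\Delta\omega=0$. Hence $\Delta z^2=4\lambda z^2$ and $\int z^2=0$. So $u$ and $v$ are orthogonal, each of squared norm $\vol(g)/2$.

As in \cite{Na} for flat tori, we deform along an eigenfunction, namely $\psi=z+\bar z$. By \eqref{Wpsi},
$$W_\psi z=\lambda\big(\tfrac{n-4}{n}z^2-1\big).$$
This is orthogonal to $E_k$, so $\Phi_1(\psi)=0$. Formula \eqref{second} gives
$$c:=\tfrac12\tr\Phi_2(\psi)=\lambda\Big(1-\frac{2\theta}{n}-\frac{(n-4)^2}{3n^2}\Big)=\frac{2(n-1)(n+2)}{3n^2}\,\lambda>0 .$$
For $\chi$ in the plane spanned by $u^2-v^2$ and $uv$, formula \eqref{firstc} reads $\langle\Phi_1(\chi)f,f\rangle=-(\frac2n+2\theta)\lambda\int\chi f^2$. So $\Phi_1$ maps this plane injectively into $\cS_0$, hence onto $\cS_0$. Choose $\chi$ with $\Phi_1(\chi)=c-\Phi_2(\psi)$. Then $\Phi(t\psi+t^2\chi)=\lambda+ct^2+O(t^3)$, which contradicts maximality.
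\end{proof}

Multiplicity three does occur: the round $2$-sphere maximizes $\lambda_1$, by Hersch's theorem \cite{H}.

\section{Local extrema of the eigenvalue ratios}

Let $1\le k<l$. For the ratio $\lambda_l/\lambda_k$ we have $\mu_1=0$ and $\mu_2=(\lambda_l/\lambda_k)(\lambda_l-\lambda_k)$. Theorem \ref{thext}(i) therefore gives the following.

\begin{corollary}
A metric $g$ is a local minimizer of $\lambda_l/\lambda_k$, among all metrics or on $C(g)$, if and only if $\lambda_l(g)=\lambda_k(g)$.
\end{corollary}

In view of Corollary \ref{corsplit}, one might expect every ordered $N$-tuple near $(\lambda_1(g),\dots,\lambda_N(g))$ to be realized by a metric near $g$. Ratios would then have no local maximizers. This is false.

\begin{theorem}\label{thRP}
The round metric $g$ on $\R P^2$ is a local maximizer of $\lambda_6/\lambda_5$. Every metric close to $g$ satisfies $\lambda_6/\lambda_5\le10/3$, with equality only if its curvature is constant.
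\end{theorem}

\begin{proof}
Normalize $g$ to have curvature $1$. Its eigenspaces are the spaces $\cY_j$ of spherical harmonics of even degree $j$, with eigenvalue $\nu_j=j(j+1)$ and dimension $2j+1$. Thus $\lambda_5=6$ and $\lambda_6=20$.

The operator $\Delta-2$ is invertible. So, for $g'$ close to $g$, the implicit function theorem gives a solution $f$ of $K_{g'}+\Delta_{g'}f=e^{2f}$ that is small in $C^8$. The metric $e^{2f}g'$ has curvature $1$ and is isometric to $g$. Up to isometry and scaling, we may therefore assume that $g'=(1+\psi)g$, with $\psi\in X_c$ small in $H^8$.

Take $E=\cY_2\oplus\cY_4$ and $\varepsilon=\|\psi\|_\infty$. For $j=2,4$, let $x_j$ be the mean eigenvalue of $\Phi(\psi)/\nu_j$ on $\cY_j$. Let $D$ be the norm of the trace-free part of $\Phi(\psi)$ on $\cY_4$. With positive constants $c$ and $C$ that may change from line to line, we have
\begin{equation}\label{rp1}
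\frac{\lambda_6(g')}{20}-\frac{\lambda_5(g')}{6}\le x_4-x_2-cD .
\end{equation}

Write $\psi=\psi'+\psi''$, where $\psi'$ has degrees $2,4,6,8$ and $\psi''$ has degrees at least $10$. Both are $O(\varepsilon)$ in $C^0$. The product $\cY_L\cY_j$ only involves degrees between $|L-j|$ and $L+j$, so $\Phi_1(\psi'')=0$. The sum of the squares of an orthonormal basis of $\cY_j$ is constant, so $\Phi_1(\psi')\in\cS_0$. The span of $\cY_4\cY_4$ is rotation invariant, and the Legendre polynomials satisfy
$$P_4^2=\tfrac19+\tfrac{100}{693}P_2+\tfrac{162}{1001}P_4+\tfrac{20}{99}P_6+\tfrac{490}{1287}P_8 .$$
Hence this span contains $\cY_2,\dots,\cY_8$, and $\psi'\mapsto\Phi_1(\psi')|_{\cY_4}$ is injective. It follows that $\|\psi'\|\le C(D+\varepsilon^2)$, and so
\begin{equation}\label{rp2}
\|\psi'\|^2+\|\Phi_2(\psi)-\Phi_2(\psi'')\|\le C\varepsilon\|\psi'\|\le C(\varepsilon D+\varepsilon^3).
\end{equation}

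Let $(u_i)$ be an orthonormal basis of $\cY_j$. By \eqref{second}, the mean eigenvalue of $\Phi_2(\psi'')/\nu_j$ on $\cY_j$ is $-Q_j(\psi'')$, where
$$Q_j(\chi)=\frac{\nu_j}{2j+1}\sum_i\big\langle(\Delta-\nu_j)^{-1}(\chi u_i),\chi u_i\big\rangle .$$
This form is rotation invariant, so distinct spaces $\cY_L$ are orthogonal for it, by Schur's lemma. We have $\sum_i\|\chi u_i\|^2=(2j+1)\|\chi\|^2/2\pi$. Therefore, for $\chi\in\cY_L$ with $L\ge10$,
\begin{align*}
Q_4(\chi)-Q_2(\chi)&\ge\Big(\frac{20}{\nu_{L+4}-20}-\frac{6}{\nu_{L-2}-6}\Big)\frac{\|\chi\|^2}{2\pi}\\
&=\frac{14L^2-114L-80}{L(L+9)(L-4)(L+1)}\,\frac{\|\chi\|^2}{2\pi}\ \ge\ \frac{c}{L^2}\|\chi\|^2 .
\end{align*}
Thus $Q_4(\psi'')-Q_2(\psi'')\ge c\|\psi''\|^2_{H^{-1}}$. Combining this with \eqref{rp1} and \eqref{rp2}, we obtain
$$\frac{\lambda_6(g')}{20}-\frac{\lambda_5(g')}{6}\le-c\|\psi\|_{H^{-1}}^2-cD+C(\varepsilon D+\varepsilon^3).$$
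By the Sobolev and interpolation inequalities,
$$\varepsilon^3\le C\|\psi\|^3_{H^2}\le C\|\psi\|_{H^{-1}}^2\|\psi\|_{H^8}.$$
So $\lambda_6(g')/20<\lambda_5(g')/6$ when $\psi\neq0$ is small in $H^8$.
\end{proof}

\begin{remark}
No metric near the round $\R P^2$ has $\lambda_1=\dots=\lambda_5=6$ and $\lambda_6=\dots=\lambda_{14}>20$. Hence $\cS_0$ cannot be replaced by $\cS$ in Theorem \ref{thsplit}(i), even if the volume and the conformal class are left free. We do not decide here whether such an obstruction also occurs when $n\ge3$.
\end{remark}

\end{document}
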